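# A short proof of the Bonk–Meyer characterization of Lattès-type maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonk and Meyer proved that three properties of an expanding Thurston map are equivalent: being a quotient of a torus endomorphism, having a parabolic orbifold, and being of Lattès type. We give a short proof that uses only classical surface topology and plane geometry. Parabolicity follows from one degree count on the curve $\theta(x)=\theta(y)$, where $\theta$ is the semiconjugacy. The affine model is given by an explicit limit.

## 1. Introduction

### The theorem

We use the definitions of [BM20] and write composition as juxtaposition. Branched coverings preserve orientation, and $\deg(u,x)$ denotes the local degree of $u$ at $x$.

A *Thurston map* is a branched covering $f\colon S^2\to S^2$ of degree at least 2 whose postcritical set $P=\bigcup_{n\ge1}f^n(\operatorname{crit}f)$ is finite. It is *expanding* if there is a Jordan curve $C\supset P$ such that
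$$\mu_n:=\sup\{\operatorname{diam}U: U\text{ is a component of }S^2\setminus f^{-n}(C)\}\longrightarrow 0 .$$
By compactness, this condition does not depend on the metric chosen on $S^2$. Put
$$\alpha(s)=\operatorname{lcm}\{\deg(f^n,t): n\ge1,\ f^n(t)=s\}\in\mathbb N\cup\{\infty\},\qquad 
\chi=2-\sum_{s\in S^2}\Big(1-\frac1{\alpha(s)}\Big).$$
Thus $\alpha>1$ exactly on $P$. The map $f$ has a *parabolic orbifold* if $\chi=0$.

A *crystallographic group* is a group of orientation-preserving isometries of $\mathbb R^2$ that acts properly discontinuously and cocompactly.

**Theorem** (Bonk–Meyer [BM20, Theorem 1.2]). *For an expanding Thurston map $f$, the following are equivalent.*

**(i)** *$f$ is a quotient of a torus endomorphism: there are a torus $T$, an orientation-preserving covering $B\colon T\to T$ of degree at least 2, and a branched covering $\theta\colon T\to S^2$ with $f\theta=\theta B$.*

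**(ii)** *$f$ has a parabolic orbifold.*

**(iii)** *$f$ is of Lattès type: there are a crystallographic group $G$, a branched covering $\Theta\colon\mathbb R^2\to S^2$ whose fibres are the $G$-orbits, and an affine map $A$ whose linear part has determinant greater than 1, such that $AGA^{-1}\subset G$ and $f\Theta=\Theta A$.*

### Previous proofs

The implication (iii)⇒(i) is routine. The other two implications carry the work.

For (i)⇒(ii), Bonk and Meyer use expansion to construct deck transformations. Llavayol and Xavier [LX] removed the expansion hypothesis, and theirs is the simplest earlier proof I know. They repeatedly divide $T$ by the common deck transformations of $\theta$ and $B$, until $B$ is injective on generic fibres of $\theta$. They deduce that all iterates of $B$ map every fibre onto a fibre, compare local degrees, and apply a parabolicity criterion from [BM17]. Pakovich [P26] recently gave another proof, together with extensions. He makes a similar reduction to "primitive" solutions, and then uses his theory of minimal holomorphic maps between orbifolds.

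For (ii)⇒(iii), the only proof I know is that of [BM20]. It treats three and four postcritical points separately, and it relies on the following material from [BM17]:

- the construction of Thurston equivalent models (Proposition 3.6 and Theorem 7.2);
- visual metrics (Chapter 8);
- an expansion criterion for Lattès-type maps (Proposition 6.13);
- the theorem that Thurston equivalent expanding maps are conjugate (Theorem 11.1).

### What is new

The contribution of this note is the proof, which simplifies both difficult implications.

1. We prove (i)⇒(ii) for the given pair $(\theta,B)$, with no reduction step, no deck transformations and no expansion. The map $B\times B$ induces an *unbranched* self-map of the normalized curve $\theta(x)=\theta(y)$. Two different local degrees in one fibre of $\theta$ would then force a projection of this compact curve to have infinitely many critical points.
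2. We prove (ii)⇒(iii) for all signatures at once, directly from $\mu_n\to0$. We make $C$ the seam of a Euclidean pillow, so that expansion becomes a statement about a polygonal tiling of the plane. None of the four ingredients listed above is needed.

Several ideas are borrowed. Pakovich [P17], inspired by work of Medvedev and Scanlon, used fibre products as invariant curves to study primitive semiconjugacies of rational functions. The limit in Step 4 below is the classical linearization device of Shub [S] and Franks [F]. Estimate (5) has the form of [BM20, Lemma 3.2], with a different proof. The computations with $\alpha$ and the argument of Section 4 are standard [DH, BM17], and are included for completeness.

No result about Thurston maps is assumed. We use elementary covering space and degree theory, invariance of domain, the Schoenflies theorem, the Riemann–Hurwitz formula, and two classical facts of plane geometry:

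- The translations in a crystallographic group form a lattice of rank 2.
- If $\Delta$ is a square, or a Euclidean triangle whose angles have the form $\pi/k$ with $k\in\mathbb N$, then the reflections in its sides generate a discrete group with fundamental domain $\Delta$.

## 2. The fibre product

We recall a standard construction, which we use twice. Let $u\colon X\to S^2$ and $v\colon Y\to S^2$ be branched coverings, and let
$$R=\{(x,y)\in X\times Y: u(x)=v(y)\}.$$
Fix $(x,y)\in R$ and put $a=\deg(u,x)$, $b=\deg(v,y)$ and $c=\gcd(a,b)$. Over a small disc about $u(x)$, evenly covered by both maps, there are coordinates centred at $x$ and $y$ in which $u(z)=z^a$ and $v(w)=w^b$. There $R$ is the set $\{z^a=w^b\}$. It is the union of the $c$ *branches*
$$\{z^{a/c}=\zeta w^{b/c}\},\qquad \zeta^c=1,$$
which meet only at the origin. Each branch is a disc, parametrized by $t\mapsto(\omega t^{b/c},t^{a/c})$ with $\omega^{a/c}=\zeta$.

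Separate the branches by giving each its own centre. This produces a possibly disconnected surface $Z$, the *normalized fibre product*. It is compact if $X$ and $Y$ are. The projections $p_1\colon Z\to X$ and $p_2\colon Z\to Y$ are branched coverings on each component, and their local degrees at the points over $(x,y)$ are $b/c$ and $a/c$. Hence
$$p_1\text{ and }p_2\text{ are unbranched}\iff \deg(u,x)=\deg(v,y)\ \text{ for all }(x,y)\in R. \tag{1}$$

## 3. Proof of (i)⇒(ii)

Let $f\theta=\theta B$ as in (i), and put $d=\deg B\ge2$ and $m=\deg\theta$.

**Proposition.** *The local degree of $\theta$ is constant on each fibre of $\theta$.*

*Proof.* Take $u=v=\theta$ in Section 2. Then $Z$ is compact, and $p_1\colon Z\to T$ has total degree $m$ and finitely many critical points. By (1) and symmetry, it suffices to show that $p_1$ has no critical points.

The map $B\times B$ is locally injective, and it sends $R$ into $R$ because $\theta B=f\theta$. So it sends a small punctured branch at $(x,y)$ into a punctured neighbourhood of $(Bx,By)$ in $R$. By connectedness, the image lies in a single branch. Thus $B\times B$ induces a continuous, locally injective map
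$$F\colon Z\to Z,\qquad p_1F=Bp_1 .$$
By invariance of domain, $F$ is a local homeomorphism. By compactness, $F^n$ maps each component $W$ of $Z$ onto a component $W_n$ as an unbranched covering. Comparing degrees in $p_1F^n=B^np_1$ gives
$$\deg(F^n|W)=\frac{d^n\deg(p_1|W)}{\deg(p_1|W_n)}\ge\frac{d^n}{m}.$$

Since $F$ and $B$ are local homeomorphisms, a point $z$ is critical for $p_1$ if and only if $F^n(z)$ is. So if $z\in W$ were critical, every point of $W\cap F^{-n}(F^n(z))$ would be critical too. Then $p_1$ would have at least $d^n/m$ critical points for every $n$, which is impossible. ∎

We may therefore write $\deg(\theta,x)=\nu(\theta x)$. From $f^n\theta=\theta B^n$ we get
$$\deg(f^n,t)\,\nu(t)=\nu(f^n(t))\qquad(t\in S^2).$$
So every number in the definition of $\alpha(s)$ divides $\nu(s)$. Moreover, $\nu(s)$ is one of these numbers. Indeed, $B^{-n}(\theta^{-1}(s))$ has at least $d^n$ points, so for large $n$ it contains a point $x$ that is not critical for $\theta$. Then $f^n(\theta x)=s$ and $\deg(f^n,\theta x)=\nu(s)$.

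Hence $\alpha=\nu$, and $\theta^{-1}(s)$ has $m/\alpha(s)$ points. The Riemann–Hurwitz formula for $\theta$ now reads
$$0=2m-\sum_s\Big(m-\frac m{\alpha(s)}\Big)=m\chi .$$
This proves (ii). ∎

## 4. Proof of (iii)⇒(i)

Let $G$ be a crystallographic group with translation lattice $\Gamma$, and let $A$ be any homeomorphism of $\mathbb R^2$ with $AGA^{-1}\subset G$. The nontrivial translations are exactly the elements of $G$ without fixed points. So conjugation by $A$ restricts to an injective homomorphism $\Gamma\to\Gamma$. It extends to an invertible linear map $L$, and
$$L\Gamma\subset\Gamma,\qquad A(x+\gamma)=A(x)+L\gamma\qquad(x\in\mathbb R^2,\ \gamma\in\Gamma). \tag{2}$$

In the situation of (iii), $L$ is the linear part of $A$. So $A$ descends to a covering $B$ of $T=\mathbb R^2/\Gamma$ of degree $\det L>1$. The map $\Theta$ descends to a branched covering $\theta\colon T\to S^2$, and $f\theta=\theta B$. ∎

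## 5. Proof of (ii)⇒(iii)

Let $f$ be expanding with $\chi=0$, and let $C$ and $\mu_n$ be as in Section 1.

### Step 1. The function $\alpha$

Put $d=\deg f$ and $Q=f^{-1}(P)\supset P$. Since $f\colon S^2\setminus Q\to S^2\setminus P$ is a covering, $2-\#Q=d(2-\#P)$. Therefore
$$\sum_{s\in Q}\Big(\frac1{\alpha(s)}-\frac{\deg(f,s)}{\alpha(f(s))}\Big)=(\chi-2+\#Q)-d(\chi-2+\#P)=(1-d)\chi=0 .$$
The definition of $\alpha$ gives $\alpha(f(s))\ge\deg(f,s)\,\alpha(s)$. So every term of the sum is nonnegative, and hence zero. Thus
$$\alpha(f(s))=\deg(f,s)\,\alpha(s) \tag{3}$$
for $s\in Q$. This also holds for $s\notin Q$, where all three numbers equal 1.

Next, $\alpha$ is finite. Suppose that $\alpha(s)=\infty$. Then $s\in C$, and (3) gives $f^{-n}(s)\subset P$ for all $n$. Under $f^n$, each component $U$ of $S^2\setminus f^{-n}(C)$ covers one side of $C$. Hence $s\in f^n(\overline U)$, and so $\overline U$ meets $P$. The union of these components is dense, so every point of $S^2$ lies within $\mu_n$ of the finite set $P$. This contradicts $\mu_n\to0$.

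### Step 2. Lifting to the plane

The equation $\chi=0$ says that $\sum_{s\in P}(1-1/\alpha(s))=2$, and each term lies in $[\frac12,1)$. So the numbers $\pi/\alpha(s)$, $s\in P$, are either three angles with sum $\pi$ or four right angles. Let $\Delta$ be a closed triangle or square with these angles. Its images under its reflection group tile the plane; we call them *tiles*. The orientation-preserving elements of that group form a crystallographic group $G$. The quotient $\mathbb R^2/G$ is a pillow: two copies of $\Delta$ glued along their boundaries.

By the Schoenflies theorem, we can identify the pillow with $S^2$ so that its seam is $C$ and each $s\in P$ is a corner at which $\Delta$ has angle $\pi/\alpha(s)$. After exchanging the two faces if necessary, the quotient map $\Theta\colon\mathbb R^2\to S^2$ preserves orientation. It is a branched covering whose fibres are the $G$-orbits, and
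$$\deg(\Theta,x)=\alpha(\Theta x).$$
From now on we measure $\mu_n$ in the path metric of the pillow. Then $\Theta$ is isometric on each tile, and it maps the interior of each tile into $S^2\setminus C$.

If $f\Theta(x)=\Theta(y)$, then (3) gives $\deg(f\Theta,x)=\deg(\Theta,y)$. Apply (1) with $u=f\Theta$ and $v=\Theta$, and restrict $p_1,p_2$ to one component of $Z$. They are unbranched coverings of $\mathbb R^2$, hence homeomorphisms. The homeomorphism $A=p_2p_1^{-1}$ satisfies $\Theta A=f\Theta$, and in particular it preserves orientation.

For $g\in G$ we have $\Theta AgA^{-1}=f\Theta A^{-1}=\Theta$. So $AgA^{-1}$ agrees with some element of $G$ at a point outside $\Theta^{-1}(P)$, and then everywhere by uniqueness of lifts. Thus
$$f\Theta=\Theta A,\qquad AGA^{-1}\subset G. \tag{4}$$
Let $L$ be the linear map given by (2). It remains to find coordinates in which $A$ becomes $L$ and $G$ still acts by isometries.

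### Step 3. Contraction

Choose $M$ so that every closed unit disc meets at most $M$ tiles, and put $\varepsilon_n=M^2\mu_n$. We claim that whenever $\varepsilon_n<1$,
$$|A^{-n}x-A^{-n}y|\le\varepsilon_n\,(|x-y|+1)\qquad(x,y\in\mathbb R^2). \tag{5}$$

We use the following observation twice.

> Let $K\subset\mathbb R^2$ be connected. If the part of $K$ in each closed unit disc can be covered by $M$ sets of diameter at most $\delta<1/M$, then $\operatorname{diam}K\le M\delta$.

Indeed, for $x\in K$ the distances $|y-x|$, $y\in K$, form an interval containing 0, and the part of this interval in $[0,1]$ has length at most $M\delta<1$.

First let $X$ be a tile and $K=A^{-n}(\operatorname{int}X)$. By (4), the connected set $\Theta(K)$ misses $f^{-n}(C)$, so its diameter is at most $\mu_n$. Since $\Theta$ is isometric on tiles, $K$ meets each tile in a set of diameter at most $\mu_n$. The observation gives $\operatorname{diam}A^{-n}(X)=\operatorname{diam}K\le M\mu_n$.

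Now let $I$ be a segment of length at most 1. It is covered by $M$ tiles, so the observation gives $\operatorname{diam}A^{-n}(I)\le M^2\mu_n$. Subdividing the segment from $x$ to $y$ proves (5).

Apply (5) to $x=A^n(k\gamma)$ and $y=A^n(0)$, where $\gamma\in\Gamma$ and $k\in\mathbb N$. By (2), $x-y=kL^n\gamma$. Dividing by $k$ and letting $k\to\infty$ gives $|\gamma|\le\varepsilon_n|L^n\gamma|$. The directions of lattice vectors are dense, so $\|L^{-n}\|\le\varepsilon_n<1$ for large $n$. Hence
$$\sum_{n\ge1}\|L^{-n}\|<\infty\qquad\text{and}\qquad|\det L|>1. \tag{6}$$

### Step 4. Linearization

Put $h_n=L^{-n}A^n$. By (2), the map $A-L$ is $\Gamma$-periodic, hence bounded. Also
$$h_{n+1}-h_n=L^{-n-1}(A-L)A^n .$$
By (6), the maps $h_n$ converge uniformly to a continuous map $h$ with $D:=\sup_x|h(x)-x|<\infty$. Since $h_nA=Lh_{n+1}$, we have $hA=Lh$.

*The map $h$ is a homeomorphism.* If $h(x)=h(y)$, then $h(A^nx)=h(A^ny)$, so $|A^nx-A^ny|\le2D$ for all $n$. Then (5) gives $|x-y|\le\varepsilon_n(2D+1)\to0$, so $h$ is injective. The straight-line homotopy from $h$ to the identity is proper, so $h$ is a proper map of degree 1. Hence $h$ is an orientation-preserving homeomorphism of $\mathbb R^2$.

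*The group $hGh^{-1}$ consists of isometries.* Let $g\in G$ have linear part $\rho$. By (4), $A^ngA^{-n}\in G$, so
$$h_ngh_n^{-1}=L^{-n}(A^ngA^{-n})L^n$$
is affine. It is at bounded distance from $g$, because $h_n$ is at bounded distance from the identity. Its linear part is therefore $\rho$, which means that the map $h_ng-\rho h_n$ is constant. In the limit, $hg-\rho h$ is constant. So $hgh^{-1}$ is $\rho$ followed by a translation, and it is an orientation-preserving isometry.

Proper discontinuity and cocompactness are preserved by topological conjugacy, so $G'=hGh^{-1}$ is crystallographic. The map $\Theta'=\Theta h^{-1}$ is a branched covering whose fibres are the $G'$-orbits. The linear map $L=hAh^{-1}$ preserves orientation, so $\det L>1$ by (6). Finally, (4) becomes
$$f\Theta'=\Theta'L,\qquad LG'L^{-1}\subset G'.$$
Thus $f$ is of Lattès type, and the theorem is proved. ∎

## References

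[BM17] M. Bonk and D. Meyer, *Expanding Thurston Maps*, Mathematical Surveys and Monographs 225, Amer. Math. Soc., 2017.

[BM20] M. Bonk and D. Meyer, *Quotients of torus endomorphisms and Lattès-type maps*, Arnold Math. J. 6 (2020), 495–521; arXiv:2001.09529.

[DH] A. Douady and J. H. Hubbard, *A proof of Thurston's topological characterization of rational functions*, Acta Math. 171 (1993), 263–297.

[F] J. Franks, *Anosov diffeomorphisms*, in: Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61–93.

[LX] S. Llavayol and J. Xavier, *Quotients of torus endomorphisms have parabolic orbifolds*, arXiv:2305.13044.

[P17] F. Pakovich, *Semiconjugate rational functions: a dynamical approach*, arXiv:1707.02948.

[P26] F. Pakovich, *Functional equations in branched covering maps*, arXiv:2609.23613.

[S] M. Shub, *Endomorphisms of compact differentiable manifolds*, Amer. J. Math. 91 (1969), 175–199.
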